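# A short proof of the degrees of freedom formula in lasso problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tibshirani and Taylor [*Ann. Statist.* **40** (2012) 1198–1232] on the degrees of freedom of the generalized lasso fit. The predictor matrix, the penalty matrix and the tuning parameter are arbitrary, and the formula holds for every active set and every boundary set. The proof subtracts the optimality conditions at two responses, and then uses the fact that two distinct affine maps agree only on a null set. It does not require the local stability of active sets, which is the main technical step in the original argument.

## 1. Introduction

Given a response $y\in\mathbb R^n$, a predictor matrix $X\in\mathbb R^{n\times p}$, a penalty matrix $D\in\mathbb R^{m\times p}$ and $\lambda\ge 0$, the generalized lasso problem is

$$
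\hat\beta\in\operatorname*{argmin}_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|_2^2+\lambda\|D\beta\|_1. \tag{1}
$$

The choice $D=I$ gives the lasso [Tibshirani (1996)]. For $y\sim N(\mu,\sigma^2I)$, Tibshirani and Taylor (2012, Theorem 3) proved that

$$
\operatorname{df}(X\hat\beta)=\mathrm E\big[\dim X(\operatorname{null}(D_{-\mathcal A}))\big]=\mathrm E\big[\dim X(\operatorname{null}(D_{-\mathcal B}))\big]. \tag{2}
$$

Here $\mathcal A$ is the active set of any solution, $\mathcal B$ is the boundary set of any optimal subgradient, and $D_{-S}$ is $D$ without the rows in $S$. They also proved that, for almost every $y$, all these choices of $\mathcal A$ and $\mathcal B$ give the same subspace.

The difficulty in (2) is that neither the solution nor the subgradient need be unique. The original proof starts from a solution and a subgradient at $y$, and constructs new ones at every nearby response, with the same sets and signs. This takes explicit pseudoinverse formulas, an exceptional set built from those formulas, and a controlled correction in a null space.

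The proof given here perturbs no solution. It has three steps.

- The fit is a Lipschitz function of $y$.
- Each active set or boundary set $S$, with its signs, determines an affine map that reproduces the fit whenever that set and those signs occur. Its linear part is the projection onto $X(\operatorname{null}(D_{-S}))$.
- There are finitely many such maps, and distinct ones take distinct values at almost every $y$. At such a $y$, all active sets and boundary sets must therefore give the same map. By continuity, the fit equals this map near $y$.

The first two steps come from a single identity, and the third is a fact about continuous functions. We fix $X,D,\lambda$ throughout and assume nothing about them. Normality is used only in Stein's formula.

Section 2 recalls Stein's formula and proves the fact needed for the third step. Section 3 proves (2), as Theorem 1. Section 4 specializes to the lasso, and Section 5 compares the argument with the original one.

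### 1.1. Related work

When $X$ has full column rank, (2) is due to Zou, Hastie and Tibshirani (2007) for the lasso, and to Tibshirani and Taylor (2011) for general $D$. Meyer and Woodroofe (2000) had earlier used Stein's formula for projections onto polyhedral cones.

The closest work is Tibshirani and Taylor (2012). Our Lemma 2 follows from their Lemmas 1 and 8, and our Lemma 3 is a coordinate-free form of their expressions for the fit. We prove both directly. The idea of obtaining invariance by comparing two affine expressions for the fit is also theirs. They make the comparison on an open set, which they must first produce by their local stability result (their Lemma 9). We make it at a single point.

Several other derivations are known. Dossal et al. (2013), for the lasso, and Vaiter et al. (2013), for general $D$, parametrize a solution locally. They use special solutions, for which $X$ is injective on $\operatorname{null}(D_{-\mathcal A})$. Vaiter et al. (2017) treat partly smooth penalties by sensitivity analysis and o-minimal geometry. Chen, Lin and Sen (2020) recover the active set formula from a local projection lemma for linearly constrained quadratic programs.

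Direct differentiation of the optimality conditions gives a quick calculation once the solution is unique and its active set is locally constant. Bellec and Zhang (2023) use this for the lasso with a continuously distributed design. Schmelzer and Hastie (2026, Proposition 5) take these properties as hypotheses for the constrained lasso. Uniqueness can fail in the setting of (2).

Our tools are classical. The proof of Lemma 2 is the usual monotonicity argument for proximal maps [Moreau (1965)]. Lemma 1 is an elementary fact about continuous selections of affine maps, a notion developed in Scholtes (2012). Piecewise affine solution maps are familiar in parametric quadratic programming [Bemporad et al. (2002)]. Our contribution is the observation that Lemma 1, applied to the fit, replaces the local stability analysis altogether. We have not seen (2) proved in this way.

### 1.2. Notation

For $S\subseteq\{1,\dots,m\}$, $D_S$ consists of the rows of $D$ in $S$, and $D_{-S}$ of the remaining rows. Subvectors are written in the same way. A matrix with no rows has the whole space as its null space. We write $P_L$ for the orthogonal projection onto a linear subspace $L$, and set

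$$
L_S=X(\operatorname{null}(D_{-S}))=\{Xb: D_{-S}b=0\}.
$$

In Section 4, $X_S$ consists of the columns of $X$ in $S$.

## 2. Preliminary material

### 2.1. Degrees of freedom

Let $y\sim N(\mu,\sigma^2I)$ with $\sigma>0$. The degrees of freedom of a fitting procedure $f:\mathbb R^n\to\mathbb R^n$ is $\operatorname{df}(f)=\sigma^{-2}\sum_{i=1}^n\operatorname{Cov}(f_i(y),y_i)$ [Efron (1986)]. We use the formula of Stein (1981) in the following form. If $f$ is Lipschitz, then its partial derivatives exist almost everywhere, and

$$
\operatorname{df}(f)=\mathrm E[(\nabla\cdot f)(y)],\qquad \nabla\cdot f=\sum_{i=1}^n\frac{\partial f_i}{\partial y_i}. \tag{3}
$$

This is integration by parts against the normal density, one coordinate at a time.

### 2.2. Continuous selections of affine maps

**Lemma 1.** *Let $\mathcal G$ be a finite set of affine maps $\mathbb R^n\to\mathbb R^n$. Let $f:\mathbb R^n\to\mathbb R^n$ be continuous, with $f(y)\in\{g(y):g\in\mathcal G\}$ for every $y$. Then*

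$$
\mathcal N=\bigcup_{g,h\in\mathcal G,\ g\ne h}\{y:g(y)=h(y)\}
$$

*is closed and has measure zero. If $y\notin\mathcal N$ and $g\in\mathcal G$ satisfies $g(y)=f(y)$, then $f=g$ on a neighborhood of $y$.*

*Proof.* Each set in the finite union is empty or a proper affine subspace, which gives the first claim. For the second, every $h\in\mathcal G\setminus\{g\}$ has $h(y)\ne g(y)=f(y)$. By continuity, these finitely many inequalities $h\ne f$ persist on a neighborhood of $y$. There $g$ is the only map left to agree with $f$. $\square$

## 3. The generalized lasso

### 3.1. The KKT conditions and the fit

Problem (1) always has a solution. For $\lambda=0$ it is a least squares problem. For $\lambda>0$ it minimizes the continuous coercive function $(u,w)\mapsto\frac12\|y-u\|_2^2+\lambda\|w\|_1$ over the subspace $\{(X\beta,D\beta):\beta\in\mathbb R^p\}$.

By the sum and chain rules for subgradients [Rockafellar (1970), Theorems 23.8 and 23.9], $\beta$ solves (1) if and only if some $\gamma\in\mathbb R^m$ satisfies the Karush–Kuhn–Tucker (KKT) conditions

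$$
X^T(y-X\beta)=\lambda D^T\gamma, \tag{4}
$$

$$
\|\gamma\|_\infty\le1,\qquad \gamma_i=\operatorname{sign}((D\beta)_i)\ \text{ whenever }(D\beta)_i\ne0. \tag{5}
$$

We then call $(\gamma,\beta)$ an *optimal pair* at $y$, and $\gamma$ an *optimal subgradient*.

Let $(\gamma,\beta)$ and $(\gamma',\beta')$ be optimal pairs at $y$ and $y'$, and put $\delta=X\beta-X\beta'$. Subtracting the two instances of (4) gives

$$
\langle y-y'-\delta,\ Xb\rangle=\lambda\langle\gamma-\gamma',\ Db\rangle\qquad\text{for all }b\in\mathbb R^p. \tag{6}
$$

The next two lemmas correspond to two choices of $b$.

**Lemma 2.** *The fit $f(y)=X\hat\beta(y)$ is the same for all solutions at $y$, and $\|f(y)-f(y')\|_2\le\|y-y'\|_2$ for all $y,y'$.*

*Proof.* Take $b=\beta-\beta'$ in (6). By (5), the right side is

$$
\lambda\big(\|D\beta\|_1-\langle\gamma',D\beta\rangle\big)+\lambda\big(\|D\beta'\|_1-\langle\gamma,D\beta'\rangle\big)\ge0.
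$$

Hence $\|\delta\|_2^2\le\langle y-y',\delta\rangle$, and so $\|\delta\|_2\le\|y-y'\|_2$. The case $y'=y$ gives uniqueness. $\square$

### 3.2. The active set and the boundary set

The *active set* and the *boundary set* of an optimal pair are

$$
\mathcal A=\{i:(D\beta)_i\ne0\},\qquad \mathcal B=\{i:|\gamma_i|=1\}.
$$

We treat the two together. For $S\subseteq\{1,\dots,m\}$ and $s\in\{-1,1\}^S$, let

$$
R_{S,s}=\{y:\text{ some optimal pair }(\gamma,\beta)\text{ at }y\text{ has }D_{-S}\beta=0\text{ and }\gamma_S=s\}.
$$

By (5) we have $\mathcal A\subseteq\mathcal B$. Thus every optimal pair at $y$ satisfies

$$
y\in R_{S,\gamma_S}\qquad\text{for both }S=\mathcal A\text{ and }S=\mathcal B. \tag{7}
$$

**Lemma 3.** *If $y,y'\in R_{S,s}$, then $f(y)-f(y')=P_{L_S}(y-y')$.*

*Proof.* Choose optimal pairs at $y$ and $y'$ as in the definition of $R_{S,s}$. Since $D_{-S}(\beta-\beta')=0$, we have $\delta\in L_S$. For any $b\in\operatorname{null}(D_{-S})$, the vector $Db$ vanishes off $S$, while $\gamma-\gamma'$ vanishes on $S$. The right side of (6) is then zero, so $y-y'-\delta$ is orthogonal to $L_S$. These two properties say that $\delta=P_{L_S}(y-y')$. $\square$

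### 3.3. Degrees of freedom

**Theorem 1** (Generalized lasso degrees of freedom). *For any $X$, $D$ and $\lambda\ge0$, there is a closed set $\mathcal N\subseteq\mathbb R^n$ of measure zero with the following property. For each $y\notin\mathcal N$, there is a linear subspace $L(y)$ such that*

$$
X(\operatorname{null}(D_{-\mathcal A}))=X(\operatorname{null}(D_{-\mathcal B}))=L(y) \tag{8}
$$

*for the active set $\mathcal A$ of every solution at $y$ and the boundary set $\mathcal B$ of every optimal subgradient at $y$. Moreover,*

$$
f(y')=f(y)+P_{L(y)}(y'-y)\qquad\text{for all }y'\text{ near }y. \tag{9}
$$

*If $y\sim N(\mu,\sigma^2I)$ with $\sigma>0$, then*

$$
\operatorname{df}(X\hat\beta)=\mathrm E\big[\dim X(\operatorname{null}(D_{-\mathcal A}))\big]=\mathrm E\big[\dim X(\operatorname{null}(D_{-\mathcal B}))\big].
$$

Note: By (8) and (9), both dimensions equal a locally constant function of $y$ off $\mathcal N$. The expectations are therefore defined, however $\mathcal A$ and $\mathcal B$ are chosen.

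*Proof.* By Lemma 3, on each nonempty $R_{S,s}$ the fit $f$ agrees with an affine map $g_{S,s}$ whose linear part is $P_{L_S}$. Let $\mathcal G$ be the finite set of these maps, with equal maps counted once. The sets $R_{S,s}$ cover $\mathbb R^n$ by (7), and $f$ is continuous by Lemma 2. So Lemma 1 applies, and we take $\mathcal N$ from it.

Fix $y\notin\mathcal N$ and any optimal pair at $y$, and let $S$ be its active set or its boundary set. By (7), $f(y)=g_{S,\gamma_S}(y)$. By Lemma 1, $f=g_{S,\gamma_S}$ near $y$. Hence $f$ is differentiable at $y$, with Jacobian $P_{L_S}$.

The Jacobian of $f$ does not depend on the pair or on the choice of $S$. Calling its range $L(y)$, we obtain (8) and (9). Its trace is $(\nabla\cdot f)(y)=\dim L(y)$. Since $f$ is Lipschitz, (3) completes the proof. $\square$

This finishes the proof of (2). The two remarks below are not needed for it.

**Remark** (The exceptional set). Differentiability of the fit at $y$ does not by itself imply (8). Take $D=I$, $\lambda=1$ and

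$$
X=\begin{pmatrix}1&0&1/2\\0&1&1/2\end{pmatrix}.
$$

On the region $y_1,y_2>1$ we have $f(y)=y-(1,1)^T$, with divergence $2$. But at $y=(1+t,1+t)^T$ with $t>0$, one solution is $\beta=(0,0,2t)^T$, and its subspace $L_{\{3\}}$ has dimension $1$. The associated affine map is $y\mapsto P_{L_{\{3\}}}y-(1,1)^T$. It agrees with $y-(1,1)^T$ exactly on the diagonal, so $\mathcal N$ contains these points.

**Remark** (Local stability). Lemma 9 of Tibshirani and Taylor (2012) is of independent interest, and it too has a short proof. Fix $\mathcal A\subseteq\mathcal B$ and $s\in\{-1,1\}^{\mathcal B}$. The optimal pairs with these sets and signs are described by (4) together with

$$
\gamma_{\mathcal B}=s,\qquad |\gamma_i|<1\ \ (i\notin\mathcal B),\qquad D_{-\mathcal A}\beta=0,\qquad s_i(D\beta)_i>0\ \ (i\in\mathcal A).
$$

These conditions are jointly convex in $(y,\gamma,\beta)$, so the responses admitting such a pair form a convex set. The boundary of a convex set in $\mathbb R^n$ has measure zero [Lang (1986)]. Thus almost every $y$ is interior to each of these finitely many sets that contains it, which is the assertion of that lemma. Discarding the boundaries of such regions is an idea used by Vaiter et al. (2017).

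## 4. The lasso

When $D=I$, the subspace $L_S$ is the column space of $X_S$. Define the *equicorrelation set* by $\mathcal E=\{i:|X_i^T(y-f(y))|=\lambda\}$. The following contains Theorems 1 and 2 of Tibshirani and Taylor (2012).

**Corollary 1** (Lasso degrees of freedom). *Let $y\sim N(\mu,\sigma^2I)$ with $\sigma>0$. For any $X$ and $\lambda\ge0$, the lasso fit satisfies*

$$
\operatorname{df}(X\hat\beta)=\mathrm E[\operatorname{rank}(X_{\mathcal A})]=\mathrm E[\operatorname{rank}(X_{\mathcal E})],
$$

*where $\mathcal A$ is the support of any lasso solution at $y$.*

*Proof.* By Theorem 1, it suffices to check that $\mathcal E$ is a boundary set. For $\lambda>0$ this is immediate from (4). For $\lambda=0$ we have $\mathcal E=\{1,\dots,p\}$, and (4) and (5) allow a subgradient with every entry equal to $\pm1$. $\square$

**Remark** (The lasso with intercept). Apply Theorem 1 with predictor matrix $[\mathbf 1\ \ X]$ and penalty matrix $[0\ \ I]$. The subspace in (8) is spanned by $\mathbf 1$ and the columns of $X_{\mathcal A}$. The degrees of freedom is therefore $1+\mathrm E[\operatorname{rank}(MX_{\mathcal A})]$, where $M=I-\mathbf 1\mathbf 1^T/n$.

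**Remark** (The elastic net). Add $\frac{\lambda_2}{2}\|\beta\|_2^2$ to the lasso criterion, with $\lambda_2>0$. The right side of (6) gains the term $\lambda_2\langle\beta-\beta',b\rangle$. This is nonnegative at $b=\beta-\beta'$, so Lemma 2 still holds. For $y,y'\in R_{S,s}$, taking $b$ supported on $S$ gives

$$
f(y)-f(y')=H_S(y-y'),\qquad H_S=X_S(X_S^TX_S+\lambda_2I)^{-1}X_S^T.
$$

Lemma 1 and (3) now yield $\operatorname{df}(X\hat\beta)=\mathrm E[\operatorname{tr}H_{\mathcal A}]$. This formula and the one for the intercept are stated, with the details omitted, in Tibshirani and Taylor (2012).

## 5. Discussion

We have proved (2), together with the invariance of the subspace and the local form of the fit, from the KKT conditions and Stein's formula. The original proof passes through a polyhedral representation of the fit, formulas for all solutions and subgradients, a local stability lemma and an invariance lemma. Here the first two are replaced by identity (6), and the last two by Lemma 1. The active set and the boundary set are handled by the same argument, and the proof of Theorem 1 never divides by $\lambda$ or inverts a matrix.

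The saving comes from the choice of exceptional set. The set $\mathcal N$ is defined through the finitely many candidate fits, without reference to how solutions move with $y$, so it is a null set by inspection. The argument does depend on those candidates being affine. It does not apply as written to curved penalties such as the group lasso, for which we refer to Vaiter et al. (2017).

## References

Bellec, P. C. and Zhang, C.-H. (2023). Debiasing convex regularized estimators and interval estimation in linear models. *Ann. Statist.* **51** 391–436.

Bemporad, A., Morari, M., Dua, V. and Pistikopoulos, E. N. (2002). The explicit linear quadratic regulator for constrained systems. *Automatica* **38** 3–20.

Chen, X., Lin, Q. and Sen, B. (2020). On degrees of freedom of projection estimators with applications to multivariate nonparametric regression. *J. Amer. Statist. Assoc.* **115** 173–186.

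Dossal, C., Kachour, M., Fadili, J., Peyré, G. and Chesneau, C. (2013). The degrees of freedom of the lasso for general design matrix. *Statist. Sinica* **23** 809–828.

Efron, B. (1986). How biased is the apparent error rate of a prediction rule? *J. Amer. Statist. Assoc.* **81** 461–470.

Lang, R. (1986). A note on the measurability of convex sets. *Arch. Math.* **47** 90–92.

Meyer, M. and Woodroofe, M. (2000). On the degrees of freedom in shape-restricted regression. *Ann. Statist.* **28** 1083–1104.

Moreau, J.-J. (1965). Proximité et dualité dans un espace hilbertien. *Bull. Soc. Math. France* **93** 273–299.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton Univ. Press, Princeton, NJ.

Schmelzer, T. and Hastie, T. (2026). The critical line algorithm and the constrained LASSO: One curve, two literatures. Available at arXiv:2609.25704.

Scholtes, S. (2012). *Introduction to Piecewise Differentiable Equations*. Springer, New York.

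Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. *J. Roy. Statist. Soc. Ser. B* **58** 267–288.

Tibshirani, R. J. and Taylor, J. (2011). The solution path of the generalized lasso. *Ann. Statist.* **39** 1335–1371.

Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. *Ann. Statist.* **40** 1198–1232.

Vaiter, S., Deledalle, C., Fadili, J., Peyré, G. and Dossal, C. (2017). The degrees of freedom of partly smooth regularizers. *Ann. Inst. Statist. Math.* **69** 791–832.

Vaiter, S., Deledalle, C., Peyré, G., Dossal, C. and Fadili, J. (2013). Local behavior of sparse analysis regularization: Applications to risk estimation. *Appl. Comput. Harmon. Anal.* **35** 433–451.

Zou, H., Hastie, T. and Tibshirani, R. (2007). On the "degrees of freedom" of the lasso. *Ann. Statist.* **35** 2173–2192.
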